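\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
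\DeclareMathOperator{\dist}{dist}

\title[Quantum walks in total variation]{Quantum walks on crystal lattices: equidistribution in total variation and the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the law of a continuous-time quantum walk on a periodic graph with $N^d$ cells, averaged over a time $T$. For $T=\infty$ we find its asymptotics in total variation, for every periodic operator of finite range and in every dimension. This gives necessary and sufficient conditions for equidistribution. It also extends the ergodic theorem of Boutet de Monvel and Sabri to all bounded observables, with the optimal error $O(1/N)$. We then prove that equidistribution in total variation occurs as soon as $T/N\to\infty$, if the bands have no resonance and satisfy a curvature condition. This time scale is optimal. The result applies to $\Z^d$ and the triangular lattice with any periodic potential, to strips, and to the honeycomb lattice.
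\end{abstract}

\maketitle

\section{Introduction}

A free particle on a flat torus of side $N$, sent in a typical direction, equidistributes once it has wound around the torus many times. Boutet de Monvel and Sabri \cite{BS} proved a quantum counterpart on crystal lattices. They start from a localized state, average its position law over $[0,T]$, and let first $T$ and then $N$ tend to infinity. Under a condition on the Floquet eigenvalues, the mass is shared equally among the cells, as far as slowly varying or summable observables can tell.

Such observables would not notice a walk that avoids every second cell. In this paper we test the walk against all bounded observables. We determine exactly which crystals are ergodic in this sense, and how long one has to wait.

\subsection*{Notation}
Let $e(x)=\ee^{2\pi\ii x}$, $\T^d=\R^d/\Z^d$, $\Lambda_N=(\Z/N\Z)^d$ and $\T_N^d=(N^{-1}\Z/\Z)^d$. We write $|\cdot|$ for the distance to $0$ in these groups. Put $\hat g(\theta)=\sum_n g(n)e(-n\cdot\theta)$, and let $\Op(m)$ be the Fourier multiplier on $\ell^2(\Lambda_N)$ with symbol $m$. For $g$ on $\Lambda_N$, with counting measure in all norms,
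\begin{equation}\label{e:norms}
\|\hat g\|_\infty\le\|g\|_1\le\|\hat g\|_2\,.
\end{equation}

\subsection{Case of the integer lattice}
Let $A_N$ be the adjacency matrix of $\Lambda_N$, fix $v$, and put $\mu_T^N(n)=\frac1T\int_0^T|(\ee^{-\ii tA_N}\delta_v)(n)|^2\,\dd t$. Let $\mu^N_\infty$ be its limit as $T\to\infty$.

\begin{thm}\label{thm:zd}
In every dimension, $\sum_n|\mu_\infty^N(n)-N^{-d}|\le C_d/N$. Moreover,
\[
\lim_{N\to\infty}\sum_{n\in\Lambda_N}\big|\mu_{T_N}^N(n)-N^{-d}\big|=0\quad\Longleftrightarrow\quad \frac{T_N}{N}\to\infty\,.
\]
\end{thm}

The rate $1/N$ cannot be improved, by \cite[Prp.~1.5]{BS}.

\subsection{Case of crystals}
Let $H$ be a self-adjoint operator of finite range on $\ell^2(\Z^d\times\{1,\dots,\nu\})$ commuting with translations. This includes all periodic Schr\"odinger operators on locally finite $\Z^d$-periodic graphs with a finite cell. Let $H(\theta)$ be its Floquet matrix, and let $P_\lambda(\theta)$ be the orthogonal projection onto $\ker(H(\theta)-\lambda)$. Off a closed null set, the distinct eigenvalues of $H(\theta)$ and their projections are locally analytic. We call such an eigenvalue, defined on a small ball, a \emph{band}.

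Let $H_N$ be the operator with periodic conditions on $\Lambda_N\times\{1,\dots,\nu\}$. Throughout, $\psi$ is a unit vector of finite support, and
\[
\mu_T^N(n,q)=\frac1T\int_0^T|(\ee^{-\ii tH_N}\psi)(n,q)|^2\,\dd t\,,\qquad \mu^N_\infty=\lim_{T\to\infty}\mu_T^N\,.
\]

Call $\alpha\in\T^d$ a \emph{resonance} if, for some $q$ and for all $\theta$ in a set of positive measure, there is $\lambda$ with $P_\lambda(\theta)\delta_q\ne0$ and $P_\lambda(\theta+\alpha)\delta_q\ne0$. The set $\cR$ of resonances contains $0$. Define
\[
\Phi_q(\theta,\theta')=\sum_\lambda[P_\lambda(\theta)\hat\psi(\theta)]_q\,\overline{[P_\lambda(\theta')\hat\psi(\theta')]_q}\,,\qquad c_q(\alpha)=\int_{\T^d}\Phi_q(\theta+\alpha,\theta)\,\dd\theta\,,
\]
\[
\pi^N(n,q)=\frac1{N^d}\sum_{\alpha\in\cR\cap\T_N^d}c_q(\alpha)e(n\cdot\alpha)\,,\qquad \bar\mu^N(n,q)=\frac{c_q(0)}{N^d}\,.
\]
Note that $c_q$ vanishes off $\cR$. The measure $\bar\mu^N$ gives the same mass to every cell.

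\begin{thm}\label{thm:inf}
For every $H$ and $\psi$,
\begin{enumerate}[\rm(1)]
\item $\|\mu_\infty^N-\pi^N\|_1\to0$ as $N\to\infty$,
\item if $\cR$ is finite, then $\|\mu_\infty^N-\pi^N\|_1=O(1/N)$.
\end{enumerate}
\end{thm}

The ergodic theorem \cite[Thm.~3.1]{BS} assumes the Floquet condition
\begin{equation}\label{e:flo}
\sup_{\alpha\in\T_N^d\setminus\{0\}}N^{-d}\,\#\{\theta\in\T_N^d: H(\theta+\alpha)\text{ and }H(\theta)\text{ share an eigenvalue}\}\to0\,.
\end{equation}
We can replace it by exact criteria.

\begin{cor}\label{cor:cri}
\begin{enumerate}[\rm(1)]
\item We have $\sum_nf(n/N)(\mu_\infty^N-\bar\mu^N)(n,q)\to0$ for all $\psi$, $q$ and $f\in C(\T^d)$ if and only if $\cR$ is finite. Equivalently, no band has an identically vanishing directional derivative.
\item We have $\|\mu_\infty^N-\bar\mu^N\|_1\to0$ for all $\psi$ if and only if $\cR$ contains no nonzero rational point. The distance is then $O(1/N)$. This is the case under \eqref{e:flo}.
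\end{enumerate}
\end{cor}

\subsection{Finite times}
A point $\theta$ is \emph{regular} for a band $E$ if $\nabla^2E(\theta)$ is invertible and the germ $E\circ(\nabla E)^{-1}$ is non-constant on every line through $\nabla E(\theta)$. In other words, the energy levels contain no segment through this point when they are drawn in velocity space. We say that $H$ is \emph{non-ruled} if almost every point of every band is regular.

\begin{thm}\label{thm:fin}
If $H$ is non-ruled and $\cR=\{0\}$, then for every $\psi$,
\begin{equation}\label{e:fin}
\|\mu_{T_N}^N-\bar\mu^N\|_1\to0\qquad\text{whenever }T_N/N\to\infty\,.
\end{equation}
\end{thm}

\begin{prp}\label{prp:sharp}
Let $H$ be arbitrary.
\begin{enumerate}[\rm(1)]
\item If $\cR\ne\{0\}$, then \eqref{e:fin} fails for some $\psi$.
\item If $d\ge2$ and $T_N=O(N)$, or if $d=1$ and $T_N=o(N)$, then for every $\psi$ we have $\liminf\|\mu_{T_N}^N-\bar\mu^N\|_1>0$.
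\end{enumerate}
\end{prp}

Condition \eqref{e:flo} is not enough for \eqref{e:fin}. Indeed, let $\mathsf S$ be the shift on $\Z$ and let $O$ be the rotation of $\C^2$ by an angle $\pi\alpha$, with $\alpha$ irrational. Then $\mathsf S\otimes O+\mathsf S^*\otimes O^*$ has bands $2\cos(2\pi\theta\pm\pi\alpha)$. It satisfies \eqref{e:flo}, but $\cR=\{0,\pm\alpha\}$.

Still, Theorem~\ref{thm:fin} covers all the models listed in \cite[Thm.~1.6]{BS}.

\begin{prp}\label{prp:exa}
The following operators are non-ruled and have $\cR=\{0\}$:
\begin{enumerate}[\rm(1)]
\item the adjacency matrix of a strip,
\item any periodic Schr\"odinger operator on a connected $\Z^2$-periodic graph for which $\det(\lambda-H(\theta))$ is irreducible, such as the honeycomb adjacency matrix, or the triangular lattice with any periodic potential,
\item any periodic Schr\"odinger operator on $\Z^d$, for any $d$.
\end{enumerate}
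\end{prp}

\subsection{Earlier results and perspectives}
Condition \eqref{e:flo} comes from McKenzie and Sabri \cite{MS}, and Liu \cite{Liu} studied it through the factors of the Bloch variety. The weights $c_q(0)$ are investigated in \cite{BKS}. The closest work is by Kumar and Sabri \cite{KS}, who treat discrete-time walks, with applications to continuous time. In dimension one they obtain convergence in total variation, describe the possible limits, and show that weak ergodicity is equivalent to the absence of flat bands. They ask whether the analog of \eqref{e:flo} gives convergence in total variation when $d>1$. Corollary~\ref{cor:cri} answers the continuous-time form of this question.

Concerning time, \cite[Rem.~2.1]{BS} allows $T$ to depend on $N$ if it exceeds the inverse of the smallest eigenvalue gap, which means $T\gg N^2$ for $d=1$. The Hadamard walk on an odd cycle mixes in time $O(N\log N)$ \cite{AAKV}. The fast mixing schemes of \cite{Ri,DD} on higher-dimensional tori measure the walk repeatedly, whereas we measure it only once.

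Theorem~\ref{thm:inf} rests on Laurent's theorem on torsion points \cite{La}. Vanishing sums of roots of unity were used in \cite{XZZ} to study multiplicities on discrete tori. Theorem~\ref{thm:fin} uses the decoupling theorem of Bourgain and Demeter \cite{BD} and an entropy inequality proved in Section~\ref{sec:ent}. That inequality is inspired by the broad--narrow method of Bourgain and Guth \cite{BG}. Its proof uses the recovery map of Petz \cite{Pe} and Frenkel's formula \cite{Fr}.

We have not been able to remove the non-ruled assumption from Theorem~\ref{thm:fin}. It is not automatic. If $U$ is a discrete-time walk in a second variable, then $\mathsf S\otimes U+\mathsf S^*\otimes U^*$ has bands $2\cos(2\pi\theta_1+g(\theta_2))$, which have no regular point. We also give no rate in \eqref{e:fin}, nor in Theorem~\ref{thm:inf} when $\cR$ is infinite.

\section{The limiting distribution}

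\subsection{Bands and resonances}\label{sec:bands}
View $\cD(\theta,\lambda)=\det(\lambda-H(\theta))$ as a polynomial in $\lambda$ over the ring of trigonometric polynomials. Let $\cD_j$ be its distinct monic irreducible factors, and let $\Delta$ be the zero set of the discriminant of their product. Bands are taken off $\Delta$, so each is a simple root of exactly one $\cD_j$.

A nonzero trigonometric polynomial vanishes on a null set which contains $O(N^{d-1})$ points of $\T_N^d$, with a constant depending only on the degree. Taking resultants, we see that if $\cD_j$ shares a root with another polynomial for a set of $\theta$ of positive measure, then $\cD_j$ divides it. This has two consequences.

First, every resonance satisfies $\cD_i(\cdot+\alpha,\cdot)=\cD_j$ for some $i,j$. The solutions $\alpha$ of this equation, if there are any, form a coset of the closed group of translations fixing $\cD_j$. The Lie algebra of this group is the rational subspace $V_j=\{y\in\R^d:\partial_y\cD_j=0\}$.

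Second, a band $E$ of $\cD_j$ satisfies $\partial_yE\equiv0$ if and only if $y\in V_j$, because $\partial_y\cD_j$ has lower degree in $\lambda$ than $\cD_j$. Small elements of $V_j$ are therefore resonances. Thus $\cR$ is finite if and only if all $V_j=0$, and otherwise $\cR$ contains nonzero rational points.

From now on we usually fix $q$ and omit it. Let $\Phi_T(\theta,\theta')$ be the average over $t\in[0,T]$ of $[\ee^{-\ii tH(\theta)}\hat\psi(\theta)]_q\overline{[\ee^{-\ii tH(\theta')}\hat\psi(\theta')]_q}$, so that $\Phi_\infty=\Phi$. Then
\begin{equation}\label{e:fou}
\hat\mu_T^N(\alpha)=N^{-d}\sum_{\theta\in\T_N^d}\Phi_T(\theta+\alpha,\theta)\,,\qquad\alpha\in\T_N^d\,.
\end{equation}
For fixed $\alpha\in\T^d$, the functions $\Phi_T(\theta+\alpha,\theta)$ are uniformly bounded and converge locally uniformly off a closed null set. Hence
\begin{equation}\label{e:lim}
N^{-d}\sum_{\theta\in\T_N^d}\Phi_T(\theta+\alpha,\theta)\to c(\alpha)\qquad\text{as }N,T\to\infty\text{ in any manner.}
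\end{equation}

\subsection{Two lemmas}
We use Laurent's theorem \cite{La} in the following form. The rational zeros of a trigonometric polynomial with complex coefficients are covered by finitely many cosets of subtori, each contained in its zero set.

\begin{lem}\label{lem:lau}
Let $\cD$ be a monic polynomial whose irreducible factors all have $V_j=0$. Let $\mathcal W\subset\T^{d}\times\T^d$ be the set of $(\theta,\theta')$ for which $\cD(\theta,\cdot)$ and $\cD(\theta',\cdot)$ share a root. The rational points of $\mathcal W$ are covered by finitely many cosets $B\subset\mathcal W$ of subtori, each of one of two types:
\begin{itemize}
\item \emph{full}: $\dim B=d$ and both projections $B\to\T^d$ are onto, hence finite-to-one,
\item \emph{thin}: both projections of $B$ have dimension less than $d$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Laurent's theorem to the resultant. By symmetry, it suffices to show that if the first projection of $B$ is onto, then the second is finite-to-one. Otherwise there is $y\in\Z^d\setminus\{0\}$ such that every $\theta$ has a partner $\theta'$ with $(\theta+sy,\theta')\in B$ for all $s$. For some $j$ and some root $\lambda$ of $\cD(\theta',\cdot)$, we get $\cD_j(\theta+sy,\lambda)=0$ for infinitely many $s\in[0,1]$, hence for all $s$. So for some $j$, the polynomials $\cD_j$ and $\partial_y\cD_j$ share a root on a set of positive measure. This gives $y\in V_j$, a contradiction.
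\end{proof}

We denote by $\cE$ the union of the projections of the thin cosets. It is a closed null set containing $O(N^{d-1})$ points of $\T_N^d$. A rational point outside $\cE$ has a bounded number of rational partners in $\mathcal W$.

\begin{lem}\label{lem:line}
Fix $k\in\Z^{2d}$. On any circle $\{x+sk:s\in\T\}\subset\T^{2d}$, the function $\Phi$ agrees, except at $O(1)$ values of $s$, with a function $\varphi(s)$ whose total variation and Wiener norm $\sum_l|\hat\varphi(l)|$ are $O(1)$. The constants do not depend on $x$.
\end{lem}
\begin{proof}
The value $\Phi(\theta,\theta')$ is a coordinate of $\Pi(\hat\psi(\theta)\otimes\overline{\hat\psi(\theta')})$, where $\Pi$ is the orthogonal projection onto the kernel of $G=H(\theta)\otimes I-I\otimes\overline{H(\theta')}$. On the circle, write $\det(u-G)=u^rp_s(u)$ with $p_s(0)\not\equiv0$. Then $\Pi=p_s(G)/p_s(0)$ wherever $p_s(0)\ne0$. So $\varphi$ is a bounded rational function of $e(s)$ of bounded degree, and this bounds its variation.

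By Kronecker's theorem, the Hankel matrices $(\hat\varphi(\pm(i+j+1)))_{i,j\ge0}$ have bounded rank. Their norms are at most $\|\varphi\|_\infty$, so their trace norms are bounded. The trace norm controls the $\ell^1$ norms of the diagonal and of the first superdiagonal, and these contain all $\hat\varphi(l)$ with $l\neq0$.
\end{proof}

\subsection{Proofs of the results for infinite time}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(2)]
We have
\[
\mu_\infty^N(n)=N^{-2d}\sum_{\theta,\theta'\in\T_N^d}\Phi(\theta,\theta')e(n\cdot(\theta-\theta'))\,.
\]
A single pair contributes $O(N^{-d})$ in $\ell^1$, so we may alter $O(N^{d-1})$ pairs at will.

Call $\lambda$ exceptional if it is an eigenvalue of $H(\theta)$ for some $\theta\in\cE\cap\T_N^d$. By Lemma~\ref{lem:lau}, only $O(N^{d-1})$ points of $\T_N^d$ carry an exceptional eigenvalue. Since $\hat\psi$ is bounded, the corresponding eigenspaces of $H_N$ contribute a total mass $O(1/N)$ to $\mu_\infty^N$. The other eigenvalues only involve pairs on full cosets. Restoring the exceptional terms on these cosets alters $O(N^{d-1})$ pairs, and two distinct full cosets share $O(N^{d-1})$ pairs. Hence, up to $O(1/N)$ in $\ell^1$,
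\[
\mu_\infty^N=\sum_{B\text{ full}}Y_B\,,\qquad Y_B(n)=N^{-2d}\sum_{(\theta,\theta')\in B\cap\T_N^{2d}}\Phi(\theta,\theta')e(n\cdot(\theta-\theta'))\,.
\]

Suppose that $\theta-\theta'$ is not constant on $B$. Take a primitive vector $k=(k_1,k_2)\in\Z^{2d}$ parallel to $B$, with $k_1\ne k_2$. Then $B\cap\T_N^{2d}$ splits into $O(N^{d-1})$ cosets of $\{jk/N:j\in\Z\}$. On each, replace $\Phi$ by the function $\varphi$ of Lemma~\ref{lem:line}. The contribution of this coset then has modulus at most
\[
N^{1-2d}\sum_l|\hat\varphi(l)|\,\one\big[l+n\cdot(k_1-k_2)\equiv0\bmod N\big]\,.
\]
Its sum over $n$ is $O(N^{-d})$. Thus $\|Y_B\|_1=O(1/N)$.

The remaining cosets have the form $\{(\theta+\alpha,\theta)\}$. Every rational resonance gives one of them, since this coset lies in $\mathcal W$ and its rational points are dense in it. For such a coset, $Y_B=0$ unless $\alpha\in\T_N^d$. In that case $Y_B(n)$ is $N^{-d}e(n\cdot\alpha)$ times a Riemann sum for $c(\alpha)$. The error in this sum is $O(1/N)$, as we see by applying the variation bound of Lemma~\ref{lem:line} in each variable in turn.
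\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(1)]
Run the walk on the infinite lattice, reduce its position modulo $N$, and average over $[0,T]$. Comparing Fourier coefficients, the resulting law tends to $\pi^N$ as $T\to\infty$. By unitarity, $\mu_\infty^N$ and $\pi^N$ therefore change little in $\ell^1$ if we change $\hat\psi$ by a function that is small both in $L^2(\T^d)$ and in mean square on $\T_N^d$. The same holds for the cross terms below. In particular, we may cut off a neighborhood of any closed null set.

After doing so for $\Delta$ and using a partition of unity, the $q$-th component of the walk is a finite sum of waves
\begin{equation}\label{e:wave}
f_t(n)=N^{-d}\sum_{\theta\in\T_N^d}b(\theta)\ee^{-\ii tE(\theta)}e(n\cdot\theta)\,,
\end{equation}
where $E$ is a band and $b$ is smooth and compactly supported in its ball. Take two such waves $f^1,f^2$, with factors $\cD_1,\cD_2$, possibly equal. Their cross terms $Y$ in $\mu_\infty^N$ and $Y'$ in $\pi^N$ satisfy
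\[
\hat Y(\alpha)=N^{-d}\sum_{\theta\in\T_N^d} g_\alpha(\theta)\,,\qquad\hat Y'(\alpha)=\int g_\alpha\,,
\]
where $g_\alpha(\theta)=b_1(\theta+\alpha)\overline{b_2(\theta)}\,\one[E_1(\theta+\alpha)=E_2(\theta)]$. We must show that $\|Y-Y'\|_1\to0$.

\textbf{Case $V_1=V_2=0$.} Apply Lemma~\ref{lem:lau} to $\cD_1\cD_2$ and cut off $\cE$. Then $\sum_\alpha|\hat Y(\alpha)|=O(1)$. If $\cD_1(\cdot+\alpha,\cdot)\ne\cD_2$, then $\hat Y'(\alpha)=0$, and $\hat Y(\alpha)=O(1/N)$ uniformly in $\alpha$. So these $\alpha$ contribute $O(1/N)$ to $\|\hat Y-\hat Y'\|_2^2$. There are finitely many other $\alpha$, and for each of them $g_\alpha$ is Riemann integrable. We conclude by \eqref{e:norms}.

\textbf{Case $V_1=V_2\neq0$.} After a change of variables in $GL_d(\Z)$, we have $\theta=(\theta',\theta'')$ with $V_1=\{\theta'=0\}$, so that $\cD_i$ and $E_i$ depend only on $\theta'$. By approximation, we may assume $b_i=b_i'(\theta')\hat h_i(\theta'')$ with $h_i$ rapidly decreasing. Then $Y$ and $Y'$ factor. Their factors in $n'$ are handled by the previous case, or are equal if there is no variable $\theta'$. Their factors in $n''$ are the product of the periodizations of $h_1$ and $\bar h_2$, and the periodization of $h_1\bar h_2$. These differ by $o(1)$ in $\ell^1$.

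\textbf{Case $V_1\ne V_2$.} Here $Y'=0$. By symmetry, assume that there is an integer vector $y\in V_1\setminus V_2$. Since $E_1$ is constant along $y$, we have $\|(e(n\cdot y/N)-1)f_t^1\|=O(1/N)$ uniformly in $t$. So for each $r>0$, the mass of $f^1_t$ outside the slab $\{\dist(n\cdot y/N,\Z)\le r\}$ tends to $0$.

Next, fix $k\in\Z\setminus\{0\}$. By Rolle's theorem, the solutions of $E_2(\theta+ky/N)=E_2(\theta)$ lie within $O(1/N)$ of the null set $\{\partial_yE_2=0\}$. So the Fourier coefficient at $ky/N$ of the long-time average of $|f^2_t|^2$ tends to $0$. By Weyl's criterion, this average gives mass $O(r)+o(1)$ to the slab. The Cauchy--Schwarz inequality yields $\limsup\|Y\|_1\lesssim\sqrt r$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cri}]
(1) If $\cR$ is finite and $k\in\Z^d\setminus\{0\}$, then $\hat\pi^N(k/N)=0$ for large $N$. This proves the convergence. If $\cR$ is infinite, take a nonzero integer vector $y$ in some $V_j$. By dominated convergence,
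\[
\sum_qc_q(y/N)\to\int\sum_{E:\,\partial_yE\equiv0}\|P_{E(\theta)}(\theta)\hat\psi(\theta)\|^2\,\dd\theta\,.
\]
This is positive for some point mass $\psi$. By Theorem~\ref{thm:inf}(1), convergence fails for $f(x)=e(-y\cdot x)$.

(2) If $\cR$ has no nonzero rational point, then it is finite and $\pi^N=\bar\mu^N$. For the converse, write
\[
c_q(\alpha)=\int\langle\hat\psi(\theta),M(\theta)\hat\psi(\theta+\alpha)\rangle\,\dd\theta\,,\qquad M(\theta)=\sum_\lambda P_\lambda(\theta)|\delta_q\rangle\langle\delta_q|P_\lambda(\theta+\alpha)\,.
\]
If $\alpha\in\cR$, then $M\ne0$ on a set of positive measure for some $q$. So this bounded quadratic form is nonzero, and $c_q(\alpha)\ne0$ for some $\psi$ of finite support. If $\alpha\ne0$ is rational, then \eqref{e:norms} gives $\|\pi^N-\bar\mu^N\|_1\ge|c_q(\alpha)|$ whenever $\alpha\in\T_N^d$. For these $N$, the ratio in \eqref{e:flo} equals $1$.
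\end{proof}

\section{An entropy inequality}\label{sec:ent}

Let $X$ be a finite abelian group and $\Theta$ a finite set. Let $\rho_{x\theta}\ge0$, for $x\in X$ and $\theta\in\Theta$, be operators on a finite-dimensional space $Z$ with total trace $1$. They describe a state with two classical variables $x,\theta$ and a quantum variable $Z$. Write $\rho_x=\sum_\theta\rho_{x\theta}$, $\rho_\theta=\sum_x\rho_{x\theta}$ and $\rho=\sum_x\rho_x$. We use the conditional von Neumann entropy $\sH$ and the conditional mutual information $\sI$:
\[
\sH(x|Z)=\sum_x\Tr\rho_x(\log\rho-\log\rho_x)\,,\qquad\sI(x;\theta|Z)=\sH(x|Z)-\sH(x|\theta,Z)\,.
\]
They obey the chain rule. The conditional entropy of a classical variable is nonnegative, and conditioning does not increase entropy.

In our application, $x$ is a point of space-time and $\theta$ is a momentum. Given $\theta$, the state is invariant along the trajectories with that momentum. The next lemma turns this into a lower bound on $\sH(x|Z)$, if $x$ and $\theta$ are nearly independent given $Z$.

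\begin{lem}\label{lem:ent}
Let $p_\theta$ be symmetric probability measures on $X$. Let $k\ge1$, $\alpha\ge|X|^{-1}$ and $0<\beta<1$. Assume the following.
\begin{enumerate}[\rm(a)]
\item $\sum_{x,\theta}\|\rho_{x\theta}-(p_\theta*\rho_{\cdot\theta})_x\|_1\le\eps$, in trace norm.
\item There are an operator $\Gamma\ge\rho$ and sets $Y(\theta_1,\dots,\theta_i)\subset\Theta$, for $0\le i<k$, each satisfying $\sum_{\theta\in Y}\rho_\theta\le\beta\Gamma$, such that
\[
\max\,p_{\theta_1}*\dots*p_{\theta_k}\le\alpha\quad\text{whenever }\theta_{i+1}\notin Y(\theta_1,\dots,\theta_i)\text{ for all }i<k\,.
\]
\end{enumerate}
Put $\eps_1=\eps+4(\Tr\Gamma)^{1/4}\beta^{1/(8k)}$. Then
\[
\sH(x|Z)\ge\log\frac{\beta^2}{\alpha}-1-\frac{2k\log|X|}{\log(1/\beta)}\Big(\sI(x;\theta|Z)+\eps_1\log|X|\Big)\,.
\]
\end{lem}
\begin{proof}
For matrices $0\le A\le B$, Frenkel's formula \cite{Fr} reads, after a change of variable,
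\begin{equation}\label{e:fre}
\Tr A(\log B-\log A)+\Tr A=\int_0^1\big(\Tr A-\Tr(A-uB)_+\big)\frac{\dd u}u\,.
\end{equation}
Put
\[
F(\ell)=\sum_x\Tr(\rho_x-\ee^{-\ell}\rho)_+\,,\qquad F_1(\ell)=\sum_{x,\theta}\Tr(\rho_{x\theta}-\ee^{-\ell}\rho_\theta)_+\,.
\]
These functions are nondecreasing, vanish for $\ell\le0$, and satisfy $F\le F_1\le1$. By \eqref{e:fre},
\begin{equation}\label{e:HI}
\sH(x|Z)+1=\int_0^\infty(1-F)\,,\qquad\sI(x;\theta|Z)=\int_\R(F_1-F)\,.
\end{equation}
Let $h=\log(\beta/\alpha)\le\log|X|$ and $\kappa=\frac1{2k}\log\frac1\beta$. We may assume $h>\kappa$, as the bound is otherwise negative. We claim that
\begin{equation}\label{e:shift}
F_1(\ell-\kappa)\ge F(\ell)-\eps_1\qquad\text{for }0\le\ell\le h\,.
\end{equation}
Granting this, integration of $F_1-F$ over $[-\kappa,h-\kappa]$ gives $\sI(x;\theta|Z)\ge\kappa F(h-\kappa)-\eps_1h$. Also, $\sH(x|Z)+1\ge(h-\kappa)(1-F(h-\kappa))$. The lemma follows. We prove \eqref{e:shift} in three steps.

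\textbf{Step 1.} Let $\{A>B\}$ denote the projection onto the positive spectral subspace of $A-B$. Differentiate \eqref{e:fre} in $B$ at $(A,B)=(\rho_x,\rho)$, on the range of $\rho$, and sum over $x$. This gives $\sum_x\int_0^1\{\rho_x>u\rho\}\,\dd u=I$ on that range, a case of the operator layer cake theorem \cite{CL,CGLL}. Hence the operators
\[
M_x=\ee^\ell\int_0^{\ee^{-\ell}}\{\rho_x>u\rho\}\,\dd u
\]
satisfy $0\le M_x\le I$, $\sum_xM_x\le\ee^\ell$ and $\sum_x\Tr\rho_xM_x\ge F(\ell)$. By (a), the operators $A_{x\theta}=(p_\theta*M)_x$ satisfy
\begin{equation}\label{e:test}
\sum_{x,\theta}\Tr\rho_{x\theta}A_{x\theta}\ge F(\ell)-\eps\,.
\end{equation}

\textbf{Step 2.} We may assume that $\Gamma$ is invertible. Let $J_\theta=\rho_\theta^{1/2}\Gamma^{-1/2}$. On families of operators indexed by $X$, define
\[
\langle M,M'\rangle=\sum_x\Tr\Gamma^{1/2}M_x^*\Gamma^{1/2}M_x'\,,\qquad(\cL M)_x=\sum_\theta J_\theta^*(p_\theta*p_\theta*M)_xJ_\theta\,.
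\]
Then $\langle M,\cL M\rangle=\sum_{x,\theta}\|\rho_\theta^{1/4}(p_\theta*M)_x\rho_\theta^{1/4}\|_{\mathrm{HS}}^2$ for every family, so $\cL$ is positive semidefinite.

For the family of Step 1, expand $\cL^kM$ as a sum over $(\theta_1,\dots,\theta_k)$, with $\theta_1$ outermost. Every term is a positive operator. We have $\sum_\theta J_\theta^*J_\theta\le I$, and $\sum_{\theta\in Y}J_\theta^*J_\theta\le\beta$ for each set $Y$ in (b). So, for each $i$, the terms with $\theta_{i+1}\in Y(\theta_1,\dots,\theta_i)$ add up to at most $\beta$. The remaining terms add up to at most $\alpha\ee^\ell\le\beta$. Thus $(\cL^kM)_x\le(k+1)\beta$. It follows that $\langle M,\cL^kM\rangle\le(k+1)\beta\ee^\ell\Tr\Gamma$, while $\langle M,M\rangle\le\ee^\ell\Tr\Gamma$. By the spectral theorem and H\"older's inequality,
\[
\ee^{\kappa-\ell}\langle M,\cL M\rangle\le2\beta^{1/(2k)}\Tr\Gamma=:\eps_2\,.
\]

\textbf{Step 3.} Let $\omega$, $A$ and $S$ be the direct sums over $(x,\theta)$ of $\rho_{x\theta}$, $A_{x\theta}$ and $\ee^{\kappa-\ell}\rho_\theta$. Then $\|S^{1/4}AS^{1/4}\|_{\mathrm{HS}}^2\le\eps_2$. Also $\omega\le S+E$, where $E=(\omega-S)_+$ has trace $F_1(\ell-\kappa)$.

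The operator $\omega^{1/2}$ factors through the row $(S^{1/2},E^{1/2})$ by a contraction. So $\omega^{1/2}=Y_1+Y_2$ with $\omega_1:=Y_1Y_1^*\le S$ and $Y_2Y_2^*\le E$. In particular $\Tr\omega_1\le4$. By Cauchy--Schwarz, with inverses taken on the range of $S$,
\[
\Tr\omega_1A\le\|S^{-1/4}\omega_1S^{-1/4}\|_{\mathrm{HS}}\,\eps_2^{1/2}\le(\eps_2\Tr\omega_1)^{1/2}\,.
\]
Therefore $(\Tr\omega A)^{1/2}=\|A^{1/2}\omega^{1/2}\|_{\mathrm{HS}}\le(4\eps_2)^{1/4}+(\Tr E)^{1/2}$. Both traces are at most $1$, so $\Tr\omega A\le\Tr E+2(4\eps_2)^{1/4}$. With \eqref{e:test}, this proves \eqref{e:shift}.
\end{proof}

\section{Case of finite times}

Throughout this section $T=T_N$ and $T/N\to\infty$. We set $L=\min(N,T/N)$, so that $L\to\infty$ and $L^2\le T$. We pass to subsequences freely.

The plan is as follows. If the averaged law is not flat, then the state has a positive part in the range of a local operator of small rank. We show that such an operator produces another one, on a larger scale, whose relative rank is a smaller power of the scale. After at most $d$ steps this contradicts the conservation of energy.

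\subsection{A single wave}
Regularity is an open condition. Fix a band $E$ and a small closed ball $\Omega$ of regular points at which $\nabla E\ne0$. We take $\Omega$ so small that the velocity $v=\nabla E/2\pi$ is a diffeomorphism near $\Omega$. Extend $E$ smoothly to $\T^d$ and put $U^t=\Op(\ee^{-\ii tE})$. Let $f_t$ be the wave \eqref{e:wave}, with $|b|\le1$ and $b$ supported in the interior of $\Omega$.

Fix a real Schwartz function $w$ with $\|w\|_2=1$ and with compactly supported Fourier transform. Define a vector-valued function $\Psi\in\ell^2(\Lambda_N;L^2(\R))$ by
\[
\Psi(n)=\big(t\mapsto T^{-1/2}w(t/T)f_t(n)\big)\,.
\]
Then $\|\Psi\|\le1$, and $\|\Psi(n)\|^2$ is a time average of $|f_t(n)|^2$. Operators on $\ell^2(\Lambda_N)$ act on $\Psi$ in the variable $n$. Let $\mathsf V^s$ be translation by $s$ on $L^2(\R)$. The unitary group $\cU^s=\mathsf V^sU^s$ satisfies
\begin{equation}\label{e:inv}
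\|\cU^s\Psi-\Psi\|\lesssim|s|/T\,.
\end{equation}

Fix a real even $\chi\in C_c^\infty$, supported in the unit ball, with $\|\chi\|_2=1$. For large $K$, put
\[
W_Kg(n,\tau)=K^{d/2}\big[\Op(\chi(K(\cdot-\tau)))g\big](n)=\langle\varphi_{n,\tau},g\rangle\,.
\]
This is an isometry from $\ell^2(\Lambda_N)$ into $L^2(\Lambda_N\times\T^d)$. Let $I_\tau(n)=\|W_K\Psi(n,\tau)\|^2$. Our first lemma says that $\Psi$ does not concentrate in phase space.

\begin{lem}\label{lem:flat}
Let $r=1+\frac1{2d}$ and $c,\eps>0$. For $L^c\le K\le L$, uniformly in $\tau$,
\[
\Big(N^{-d}\sum_n\big(N^dI_\tau(n)\big)^r\Big)^{1/r}\lesssim L^\eps\,.
\]
\end{lem}
\begin{proof}
Let $p=2r$. We use the following form of \cite[Thm.~1.1 and \S2.1]{BD}, valid for $2\le p\le2(d+2)/d$. Cut the unit cube into $m$ cubes of side $\delta$. Suppose that each $g_i$ has Fourier support in the $O(\delta^2)$-neighborhood of the graph of a fixed nondegenerate quadratic form, over a bounded dilate of the $i$-th cube. Then
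\[
\Big\|\sum g_i\Big\|_{L^p(\R^{d+1})}\lesssim\delta^{-\eps}m^{\frac12-\frac1p}\Big(\sum\|g_i\|_p^p\Big)^{1/p}\,.
\]

Let $g(x,t)=N^{d/2}W_Kf_t(x,\tau)$, extended to $x\in\R^d$ by its Fourier expansion. Split it smoothly into $m\asymp(L/K)^d$ pieces $g_i$ with frequencies in cubes of side $O(1/L)$. With normalized measure on a period, $\|g_i(\cdot,t)\|_2\lesssim m^{-1/2}$. We claim that
\begin{equation}\label{e:disp}
\|g_i(\cdot,t)\|_\infty\lesssim m^{-1/2}(T/|t|+|t|/T)^{d/2}\,.
\end{equation}
If $L=N$, then $g_i$ has $O(1)$ terms and this is clear. Let $L=T/N$. Poisson summation writes $g_i$ as $(KN)^{d/2}$ times a sum, over $k\in\Z^d$, of oscillatory integrals with phase $2\pi(x+Nk)\cdot\theta-tE(\theta)$. Each is $O(|t|^{-d/2})$ by stationary phase. Let $\theta_i$ be the center of the cube. Integration by parts shows that the terms with $|x+Nk-tv(\theta_i)|\ge C(L+|t|/L)$ add up to $O(|t|^{-d/2})$. There are $O((1+|t|/T)^d)$ other terms, and \eqref{e:disp} follows. Interpolating, $\|g_i(\cdot,t)\|_p^p\lesssim m^{-p/2}(T/|t|+|t|/T)^{1/2}$.

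Choose $w_1\asymp(1+|t|)^{-4}$ with compactly supported Fourier transform. The function $w_1(t/T)g$ has spectrum within $O(L^{-2})$ of the graph of $-E/2\pi$. Over a cube of side $s$, this graph is within $O(s^3)$ of a nondegenerate quadric. After an affine change of variables, we may therefore decouple this cube into cubes of side $\max(s^{3/2},1/L)$. Starting from $s\asymp1/K$, we reach $1/L$ in $O_c(1)$ steps. To apply the theorem to functions periodic in $x$, we multiply them by a band-limited cutoff at scale $N^2$. We obtain
\[
\frac1T\int w_1(t/T)^p\|g(\cdot,t)\|_p^p\,\dd t\lesssim L^\eps m^{\frac p2-1}\cdot m\cdot m^{-p/2}=L^\eps\,.
\]
Since $g$ has bounded frequencies in $x$, its $L^p$ norm controls the normalized $\ell^p$ norm of its values on $\Lambda_N$. The lemma follows from Jensen's inequality and $w^2\lesssim w_1^p$.
\end{proof}

The next lemma is the only place where we use the condition on lines.

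\begin{lem}\label{lem:sub}
There is $\gamma\in(0,1)$ such that, for $0\le j\le d$, all affine $j$-planes $Y\subset\R^d$ and all $\lambda$, the set
\[
\{\theta\in\Omega:\dist(v(\theta),Y)\le C/K,\ |E(\theta)-\lambda|\le C/K\}
\]
has measure $O_C(K^{-d+(j-\gamma)_+})$.
\end{lem}
\begin{proof}
Use $v$ as the variable. The case $j=0$ is clear. By regularity and compactness, at each point and in each direction, some derivative of $E\circ v^{-1}$ of positive and bounded order is bounded away from zero. By van der Corput's sublevel estimate, the energy condition leaves a set of length $O(K^{-\gamma})$ on every line. Apply this to lines parallel to $Y$ and use Fubini's theorem.
\end{proof}

\subsection{Local operators of small rank}
Let $K=K_N\to\infty$ be integers. A bounded sequence of operators $A$ on $\ell^2(\Lambda_N)$ is \emph{$K$-local} if, for all $\eps,k>0$,
\[
|A(n,n')|\le C_{\eps,k}|n-n'|^{-k}\qquad\text{when }|n-n'|\ge K^{1+\eps}\,.
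\]
Products of $K$-local operators are $K$-local. Integration by parts shows that $U^t$ is $K$-local for $|t|\le K$, as are multipliers that are smooth at scale $1/K$.

Fix a Schwartz function $\mathsf k\ge0$ of integral $1$ such that $\int\mathsf k(s)\ee^{\ii s\omega}\,\dd s=0$ for $|\omega|\ge1$. If $A$ is $K$-local, so is the average of $U^{-s}AU^s$ against $\mathsf k(s/K)\,\dd s/K$.

A \emph{$(K,\sigma,\eta)$-test} is a $K$-local sequence with
\[
\|A\|\le1\,,\qquad\|A\|_{\mathrm{HS}}^2\le N^dK^{-\sigma}\,,\qquad\|A\Psi\|\ge\eta\,.
\]

\begin{prp}\label{prp:notest}
For all $\sigma,\eta>0$ there is $C$ such that, for any $c>0$, there is no $(K,\sigma,\eta)$-test with $L^c\le K\le L^{1/C}$.
\end{prp}

This follows by applying the next lemma successively with $j=0,1,\dots,d$.

\begin{lem}\label{lem:step}
Let $0\le j\le d$, $\sigma>(j-\gamma)_+$ and $\eta>0$. There are $C,\eta'>0$ with the following property. If a $(K,\sigma,\eta)$-test exists, with $L^c\le K\le L^{1/C}$ for some $c>0$, then $j<d$, and there is a $(K^p,j+1-\gamma/2,\eta')$-test for some integer $1\le p\le C$.
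\end{lem}
\begin{proof}
Let $A$ be the test and put $\kappa=(\sigma-(j-\gamma)_+)/(d+3)$. For an affine $j$-plane $Y$, let $\Pi_Y$ be the projection onto the momenta $\theta\in\T^d$ with $\dist(v(\theta),Y)\le2/K$.

\textbf{Step 1: an operator that avoids all $j$-planes.} We construct a $K$-local $Q$ with $0\le Q\le I$ and
\begin{equation}\label{e:broad}
\langle\Psi,Q\Psi\rangle\ge\eta^2-o(1)\,,\qquad\|\Pi_YQ\Pi_Y\|\lesssim K^{-2\kappa}\quad\text{for all }Y\,.
\end{equation}
If $j=d$, then $\Pi_Y=I$, and \eqref{e:broad} is a contradiction.

Let $\cG$ be the set of $(n,\tau)\in\Lambda_N\times\Omega$ with $\|A\varphi_{n,\tau}\|^2\le K^{-\sigma+\kappa}$. Since $\sum_n\int\|A\varphi_{n,\tau}\|^2\,\dd\tau=\|A\|_{\mathrm{HS}}^2$, the complement of $\cG$ in $\Lambda_N\times\Omega$ has measure at most $N^dK^{-\kappa}$. By Lemma~\ref{lem:flat} and H\"older's inequality, $\|\one_{\cG^c}W_K\Psi\|\to0$. So the $K$-local contraction $A_1=AW_K^*\one_\cG W_K$ satisfies $\|A_1\Psi\|\ge\eta-o(1)$.

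Let $\Sigma$ be the set of $\theta$ with $\dist(v(\theta),Y)\le2/K$ and $|E(\theta)-\lambda|\le1/K$. Then $\|A_1\Op(\one_\Sigma)\|\le\|AW_K^*\one_{\cG'}\|$, where $\cG'=\cG\cap\{\dist(\tau,\Sigma)\le1/K\}$. Split $\cG'$ by cutting the variable $n$ into cubes of side $\asymp K^{1+\kappa}$. By Lemma~\ref{lem:sub}, each piece of $AW_K^*\one_{\cG'}$ has squared Hilbert--Schmidt norm
\[
\lesssim K^{d+d\kappa}\,K^{-d+(j-\gamma)_+}\,K^{-\sigma+\kappa}=K^{-2\kappa}\,.
\]
The pieces have disjoint domains. By locality and Schur's test, their ranges are supported in cubes with bounded overlap, up to a total error $O(K^{-k})$ for every $k$. Hence $\|A_1\Op(\one_\Sigma)\|^2\lesssim K^{-2\kappa}$.

Set $Q=K^{-1}\int\mathsf k(s/K)U^{-s}A_1^*A_1U^s\,\dd s$. The first part of \eqref{e:broad} follows from \eqref{e:inv}. The positive operator $\Pi_YQ\Pi_Y$ is block tridiagonal with respect to energy intervals of length $1/K$. Its diagonal blocks are $O(K^{-2\kappa})$, which proves the second part.

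\textbf{Step 2: choice of scales.} Assume from now on that $j<d$, and let $\eps_0=\gamma/8$. We will choose a large integer $J$, and then a small $\eps>0$. Implied constants may depend on $\sigma$ and $\eta$. For $N$ large they do not depend on $J$ or $\eps$, unless we indicate it.

Let $R=K^J$ and $S_1=R$. Define $S_{i+1}=S_i^2R^{M_i}$, where $M_i\ge J^2$ is the least integer with
\begin{equation}\label{e:M}
3(d+1)\log S_i\le\eps_0M_i\log R\,.
\end{equation}
All $S_i$ are fixed powers of $K$. We only use $i\le2\eps^{-2}+2$, and we choose $C$ so that these scales are at most $L^{1/2}$.

The sets $\{\eps/S_{i+1}\le|\omega|\le1/(\eps S_i)\}$ cover each point at most twice. So for some $i\le 2\eps^{-2}+1$, the spectral measure of $Q\Psi$ for the group $\cU$ gives mass at most $\eps^2$ to the $i$-th set. Fix this $i$ along a subsequence, and put $M=M_i$, $S=S_{i+1}$ and
\[
\bar Q=\frac1{S_i}\int_0^{S_i}U^{-s}QU^s\,\dd s\,,\qquad F_t=\bar QU^t\Psi\,.
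\]
By \eqref{e:inv}, $\bar Q\Psi$ equals the average of $\cU^{-s}Q\Psi$ over $[0,S_i]$, up to $o(1)$. For $0\le t\le S$, the function $(\ee^{\ii t\omega}-1)S_i^{-1}\int_0^{S_i}\ee^{-\ii s\omega}\,\dd s$ is $O(\eps)$ outside the $i$-th set. Hence $\|\cU^tF_0-F_0\|\lesssim\eps$. Also $\mathsf V^tF_t=F_0+o(1)$. Using \eqref{e:broad}, we conclude that for $0\le t\le S$,
\begin{equation}\label{e:F}
\|F_t-U^tF_0\|\lesssim\eps\,,\qquad\|F_t\|\ge\eta^2/2\,,\qquad\|\Pi_Y\bar Q\|^2\lesssim K^{-2\kappa}\,.
\end{equation}

\textbf{Step 3: the state.} Take a partition $\sum_{\theta\in\Theta}\chi_\theta^2=1$ on $\T^d$, with $|\Theta|\lesssim R^d$. Here $\chi_\theta$ is real, smooth at scale $1/R$, and supported within $O(1/R)$ of $\theta$. Let $\cZ\subset L^2(\R)$ be the finite-dimensional span of the values of $\Psi$.

To $y\in\Lambda_N$, an integer point $(n,t)\in[0,S)^{d+1}$ and $\theta\in\Theta$, attach the operator
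\[
|\xi\rangle\langle\xi|\quad\text{on }\cZ\,,\qquad\xi=[\Op(\chi_\theta)F_t](y+n)\,.
\]
Divide by the total trace $S^d\sum_t\|F_t\|^2\asymp S^{d+1}$. This gives a state with classical variables $y,n,t,\theta$ and quantum variable $\cZ$. For $0\le l\le M$, put
\[
\ell_l=S_i^2R^l\,,\qquad X_l=\lfloor(n,t)/\ell_l\rfloor\,,\qquad x_l=X_l\bmod R\in(\Z/R\Z)^{d+1}\,.
\]
Thus $X_l$ is equivalent to $(x_l,X_{l+1})$, and $X_M$ is trivial.

For each $l<M$ we apply Lemma~\ref{lem:ent} to $x_l$, $\theta$ and $Z_l=(\cZ,y,X_{l+1})$, with $k=j+2$. The classical variables in $Z_l$ label the blocks of a direct sum. We take $p_\theta$ uniform on
\[
\{(u,u_0)\in\Z^d\times\Z:\ |u_0|\le\eps R\,,\ |u-u_0v(\theta)|_\infty\le\eps\}\,.
\]
By the pigeonhole principle, this set has $\gtrsim_\eps R$ elements.

\emph{Condition (a).} By \eqref{e:F}, replacing $F_t$ by $U^tF_0$ changes the state by $O(\eps)$ in trace norm. After this change, $x_l$ is uniform given $\theta$, because we sum over $y$. So the values of $x_l$ that wrap around when we add $(u,u_0)$ have mass $O(\eps)$.

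For the other values, let $\ell=\ell_l$ and $g=\Op(\chi_\theta)U^tF_0$. For a $\cZ$-valued function $g'$, write $G(g')=\sum_n|g'(n)\rangle\langle g'(n)|$. We must compare $G(\one_Bg)$ with $G(\one_B\Op(m)g)$, where $B$ is a cube of side $\ell$ and $m(\xi)=e(\ell u\cdot\xi)\ee^{-\ii\ell u_0E(\xi)}$. Since $\Op(m)$ is unitary, $G(\one_Bg)=G(\Op(m)\one_Bg)$. Moreover $\|G(g')-G(g'')\|_1\le\|g'-g''\|(\|g'\|+\|g''\|)$. Summing over all translates of $B$, Parseval's identity gives
\[
\ell^{-d}\sum_B\|[\Op(m),\one_B]g\|^2=N^{-d}\sum_\xi\|\hat g(\xi)\|^2\sum_{\zeta\in\T_N^d}\omega(\zeta)|m(\xi+\zeta)-m(\xi)|^2\,.
\]
Here $\omega=(\ell N)^{-d}|\hat\one_B|^2$ is the Fej\'er probability, which gives mass $O(\sqrt\eps)$ to $\{|\zeta|>1/(\ell\sqrt\eps)\}$. Within $O(1/R)$ of $\theta$ we have $|\nabla m|\lesssim\eps\ell$. As $\ell\ge R^2$, the remaining $\zeta$ satisfy $|m(\xi+\zeta)-m(\xi)|\lesssim\sqrt\eps$. The right side is therefore $O(\sqrt\eps\|g\|^2)$. By Cauchy--Schwarz, (a) holds with error $O(\eps^{1/4})$.

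\emph{Condition (b).} The empty sequence is assigned the empty set. For $1\le s\le j+1$, choose a $j$-plane $Y$ containing $v(\theta_1),\dots,v(\theta_s)$. Let $Y(\theta_1,\dots,\theta_s)$ be the set of $\theta\in\Theta$ with $\dist(v(\theta),Y)\le1/K$.

If a sequence avoids these sets, then the $j+2$ vectors $(v(\theta_s),1)$ span a parallelepiped of volume $\gtrsim K^{-j-1}$. A sum of elements of the supports of the $p_{\theta_s}$ does not wrap around when $\eps$ is small. Such a sum determines each coordinate $u_0$ up to $O(K^{j+1})$, and $u_0$ determines $u$. So we may take $\alpha=C_\eps K^{(d+1)^2}R^{-j-2}$.

Let $B$ be a cube of side $\ell_{l+1}$ and let $h\in\ell^2(\Lambda_N)$. Split $h$ into its parts inside and outside the triple of $B$. For the first part use \eqref{e:F}. For the second use that $\Op(\chi_\theta)\bar Q$ is $S_i$-local and $\ell_{l+1}\ge S_i^2$. This gives
\[
\sum_{\theta\in Y(\theta_1,\dots,\theta_s)}\|\one_B\Op(\chi_\theta)\bar Qh\|^2\lesssim K^{-2\kappa}\sum_n\Big(1+\frac{\dist(n,B)}{\ell_{l+1}}\Big)^{-d-1}|h(n)|^2\,.
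\]
Apply this to $h(n)=\langle z,U^t\Psi(n)\rangle$ with $z\in\cZ$. Sum over the times in the cell labeled by $(y,X_{l+1})$, and normalize as before. The weighted sums on the right define a block diagonal operator $\Gamma_0$ on $Z_l$, independent of $Y$, with $\Tr\Gamma_0=O(1)$. Thus (b) holds with $\Gamma=\rho+\Gamma_0$ and $\beta=K^{-\kappa}$.

\textbf{Step 4: the entropy is small.} For large $N$, Lemma~\ref{lem:ent} gives
\[
\sH(x_l|Z_l)\ge(j+2)\log R-C_1\log K-C_1J\big(\sI(x_l;\theta|Z_l)+\eps^{1/4}\log R\big)\,,
\]
with $C_1$ independent of $J$ and $\eps$. By the chain rule,
\[
\sum_{l<M}\sI(x_l;\theta|Z_l)=\sI(X_0;\theta|\cZ,y)\le\log|\Theta|\le(d+1)\log R\,.
\]
Recall that $M\ge J^2$. Choosing $J$ large and then $\eps$ small, we get
\[
\sH(X_0|\cZ,y)=\sum_{l<M}\sH(x_l|Z_l)\ge(j+2-\eps_0)M\log R\,.
\]
Given all the classical variables, the state on $\cZ$ is pure. Hence
\begin{align*}
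\sH(\cZ|y,t,\theta)\le\sH(\cZ|y)&=\sH(n,t,\theta|y)-\sH(n,t,\theta|\cZ,y)\\
&\le(d+1)\log S+\log|\Theta|-\sH(X_0|\cZ,y)\\
&\le(d-j-1+2\eps_0)\log S\,,
\end{align*}
where the last line uses \eqref{e:M}.

\textbf{Step 5: the new test.} View the restriction of $\Op(\chi_\theta)F_t$ to the cube $y+[0,S)^d$ as a vector in $\ell^2(\Lambda_N)\otimes\cZ$, and normalize it. Its two reduced density matrices have the same nonzero eigenvalues $\lambda$, and $\sH(\cZ|y,t,\theta)$ is the mean value of $-\log\lambda$. By Markov's inequality, the eigenvalues $\lambda\ge S^{-(d-j-1+3\eps_0)}$ carry a total mass at least $\eps_0/d$.

Let $P_{y,t,\theta}$ be the corresponding spectral projection on $\ell^2(\Lambda_N)$. It is supported in the cube and has rank at most $S^{d-j-1+3\eps_0}$. The operators
\[
Q_t'=S^{-d}\sum_{y,\theta}\Op(\chi_\theta)P_{y,t,\theta}\Op(\chi_\theta)
\]
are $S$-local and satisfy $0\le Q_t'\le I$. Since $|\Theta|\le S^{\eps_0}$, we have $\Tr Q_t'\le N^dS^{-j-1+4\eps_0}$. For some $t$, we have $\langle F_t,Q_t'F_t\rangle\ge\frac{\eps_0}d\|F_t\|^2$. Then $Q_t'\bar QU^t$ is an $(S,j+1-\gamma/2,\eta')$-test with $\eta'=\eps_0\eta^2/(2d)$.
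\end{proof}

\subsection{Proofs of the results for finite time}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Fix $q$. By \eqref{e:lim}, $\sum_n\mu_T^N(n,q)\to c_q(0)$. So it suffices to show that $\sum_na(n)\mu_T^N(n,q)\to0$ for all real $a=a_N$ of mean zero with $|a|\le1$.

Up to an arbitrarily small error, we may replace $\one_{[0,1]}(t/T)$ by a weight $w(t/T)^2$ as above. We may also cut off $\Delta$, the non-regular points and the critical points of the bands. A fine partition of unity then splits the $q$-th component into finitely many waves. We discard the bands with $P_E\delta_q\equiv0$, whose waves vanish. Any two remaining waves either belong to the same band on a common small ball $\Omega$, or are \emph{separated}, meaning that $E_1\ne E_2$ everywhere on $\Omega_1\cap\Omega_2$. In the first case we may assume by polarization that they are \emph{equal}. We also rescale so that $|b_i|\le1$.

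Suppose, for a contradiction, that $|\langle\Psi^2,a\Psi^1\rangle|\ge3\eta>0$ along a subsequence. Consider the sets
\[
\Sigma_\alpha=\{\theta\in\Omega_2\cap(\Omega_1-\alpha):|E_1(\theta+\alpha)-E_2(\theta)|\le C_0/K\}\,,
\]
where $C_0$ is a large constant. For equal waves, $\Sigma_\alpha$ has measure $O((K|\alpha|)^{-1})$, because the Hessian is invertible and $\Omega$ is small.

For separated waves, the analytic function $\theta\mapsto E_1(\theta+\alpha)-E_2(\theta)$ never has a zero germ. This holds by separation if $\alpha=0$, and because $\cR=\{0\}$ otherwise. By compactness and the sublevel estimate, $\Sigma_\alpha$ has measure $O(K^{-\gamma_1})$ uniformly in $\alpha$, for some $\gamma_1\in(0,\frac12]$. For equal waves, put $\gamma_1=\frac12$.

Let $C$ be given by Proposition~\ref{prp:notest} for $\Psi^1$, $\sigma=\gamma_1/2$ and $\eta$. Put $K=\lfloor L^{1/C}\rfloor$ and $\delta=K^{-1/2}$.

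\textbf{Low frequencies.} This step is only needed for equal waves. Define $I_\tau$ using $W_{1/\delta}$. A Fourier computation gives $\int I_\tau\,\dd\tau=\varkappa*\|\Psi(\cdot)\|^2$, where $\hat\varkappa(\alpha)=(\chi*\chi)(\alpha/\delta)$. The same identity for a point mass shows that $\varkappa$ is a probability measure, and it is even. We claim that
\begin{equation}\label{e:low}
\langle\Psi,(a*\varkappa)\Psi\rangle=\int_\Omega\sum_na(n)I_\tau(n)\,\dd\tau\to0\,.
\end{equation}

Since $w$ is band-limited, $\hat I_\tau(\alpha)\neq0$ requires two points $\theta,\theta+\alpha$ within $\delta$ of $\tau$ whose energies differ by $O(1/T)$. For $\alpha\ne0$ we have $1/T\le\delta|\alpha|$. So this forces $|\alpha|\le2\delta$ and $|\alpha\cdot v(\tau)|\le C_2\delta|\alpha|$. Take an even cutoff $\zeta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\[
m_\tau(\alpha)=\zeta\Big(\frac{\alpha\cdot v(\tau)}{C_2\delta|\alpha|}\Big)\,\zeta\Big(\frac{|\alpha|}{2\delta}\Big)\big(1-\zeta(2N|\alpha|)\big)\,.
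\]
Since $\hat a(0)=0$, we may replace $a$ by $a_\tau=\Op(m_\tau)a$ in the integral in \eqref{e:low}.

Rotate the coordinates so that $v(\tau)$ lies on the first axis. Then $m_\tau$ satisfies the Marcinkiewicz conditions, uniformly in $\tau$, $\delta$ and $N$. By the multiplier theorem and transference \cite{dL,Gr}, $\Op(m_\tau)$ is uniformly bounded on $\ell^s(\Lambda_N)$ for $1<s<\infty$. So $a_\tau(n)$ is bounded in $L^s(\Lambda_N\times\Omega)$ for all $s<\infty$, with normalized measure.

On the other hand, $\int_\Omega|m_\tau(\alpha)|^2\,\dd\tau\lesssim\delta$ for each $\alpha$, as $v$ is a diffeomorphism. So the $L^2$ norm of $a_\tau(n)$ is $O(\sqrt\delta)$. By interpolation, its norm for the exponent dual to $r$ is at most a positive power of $\delta$. Lemma~\ref{lem:flat} and H\"older's inequality give \eqref{e:low}.

\textbf{High frequencies.} Let $a'=a-a*\varkappa$ for equal waves and $a'=a$ for separated waves. Take smooth cutoffs $0\le\zeta_i\le1$, supported in the interior of $\Omega_i$ and equal to $1$ on the support of $b_i$. Define the $K$-local contraction
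\[
A=\frac1{2K}\int\mathsf k(s/K)\Op(\zeta_2)U_2^{-s}a'U_1^s\Op(\zeta_1)\,\dd s\,.
\]
By \eqref{e:inv} and \eqref{e:low}, $|\langle\Psi^2,A\Psi^1\rangle|\ge\frac32\eta-o(1)$. So $\|A\Psi^1\|\ge\eta$.

In the Fourier basis, the entry of $A$ from $\theta+\alpha$ to $\theta$ is $O(N^{-d}|\hat a'(\alpha)|)$. If it is nonzero, then $\Sigma_\alpha$ contains the cube of side $1/N$ around $\theta$. Hence
\[
\|A\|_{\mathrm{HS}}^2\lesssim N^d\sum_\alpha|N^{-d}\hat a'(\alpha)|^2\,\mathrm{meas}(\Sigma_\alpha)\lesssim N^dK^{-\gamma_1}\,.
\]
Here we used $\sum_\alpha|N^{-d}\hat a(\alpha)|^2\le1$ and, for equal waves, $|1-\hat\varkappa(\alpha)|\lesssim\min(1,K^{1/2}|\alpha|)$. Thus $A$ is a $(K,\sigma,\eta)$-test for large $N$. This contradicts Proposition~\ref{prp:notest}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
(1) Let $0\ne\alpha\in\cR$. As in the proof of Corollary~\ref{cor:cri}, choose $\psi$ and $q$ with $c_q(\alpha)\ne0$. By Dirichlet's theorem, along a subsequence there are $\alpha_N\in\T_N^d$ with $N|\alpha_N-\alpha|\to0$. Choose $T$ with $T/N\to\infty$ and $T|\alpha_N-\alpha|\to0$. By Duhamel's formula, $\Phi_T(\theta+\alpha_N,\theta)-\Phi_T(\theta+\alpha,\theta)\to0$ uniformly. So \eqref{e:fou} and \eqref{e:lim} give $\hat\mu_T^N(\alpha_N)\to c_q(\alpha)$. Now use \eqref{e:norms}.

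(2) The commutator of $H_N$ with $|n|$ is uniformly bounded, so $\|\,|n|\,\ee^{-\ii tH_N}\psi\|\lesssim1+t$. Fix $r>0$. For a constant $c>0$ and large $N$, the ball $\{|n|\le rN\}$ contains half of the mass at all times $t\le crN$. Its $\mu_T^N$-measure is therefore at least $\frac12\min(1,crN/T)$, while its $\bar\mu^N$-measure is $O(r^d)$. Take $r$ small.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Proposition~\ref{prp:exa}]
The bands of a strip have the form $2\cos2\pi\theta+\text{const}$, so (1) is immediate.

In (2) and (3), the polynomial $\cD$ is irreducible. For $\Z^d$ and the triangular lattice with a periodic potential, this is proved in \cite[Cor.~1.3 and 1.5]{FLM}. For the honeycomb lattice, $\cD=\lambda^2-|1+e(\theta_1)+e(\theta_2)|^2$, and the second term is not the square of a trigonometric polynomial.

\textbf{Resonances.} Let $\lambda_0$ be the top eigenvalue of $H(0)$. It is simple and has a positive eigenvector $\phi$. For a $\theta$-quasiperiodic function $g$, summing over the edges modulo translations,
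\[
\langle\phi g,(\lambda_0-H(\theta))\phi g\rangle=\sum_{u\sim u'}\phi(u)\phi(u')|g(u)-g(u')|^2\gtrsim|\theta|^2\|g\|^2\,.
\]
The last bound follows by joining each vertex of the cell to its unit translates by fixed paths. So the top eigenvalue attains its maximum only at $\theta=0$, and this maximum is nondegenerate. By irreducibility, a resonance $\alpha$ satisfies $\cD(\cdot+\alpha,\cdot)=\cD$. Hence $\alpha=0$.

\textbf{Reduction to one point.} Consider the irreducible complex variety $\cD=0$, and its Zariski open subset where $\partial_\lambda\cD\ne0$ and the Hessian of $\lambda$ is invertible. There, the derivatives of $\lambda$ with respect to the velocity are regular functions. The points where $\lambda$ is constant along some complex line of velocities form a Zariski closed subset, since the space of directions is projective.

Suppose that we find one point outside this subset. Then all non-regular points lie on the zero set of a polynomial not divisible by $\cD$. Its resultant with $\cD$ is nonzero, so $H$ is non-ruled.

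\textbf{Case $d=2$.} Near the maximum, the energy has a definite Hessian as a function of the velocity. At a nearby non-critical point, the only complex direction in which its derivative vanishes is a real one. The second derivative in that direction is nonzero. This proves (2).

\textbf{Case of $\Z^d$.} Let the potential $V$ have periods $q_1,\dots,q_d$. Take variables $z_i$ with $z_i^{q_i}=e(\theta_i)$, and let $\omega$ run over the tuples with $\omega_i^{q_i}=1$. In the Fourier basis of the cell, the Floquet matrix is the sum of the diagonal matrix with entries $\sum_i(\omega_iz_i+(\omega_iz_i)^{-1})$ and the matrix $(\hat V(\omega/\omega'))$, where $\hat V$ denotes the normalized Fourier coefficients.

Let $\zeta\in\C^d$ be generic, let $z/s$ range over a small neighborhood of $\zeta$, and let $s\to\infty$. Second-order perturbation theory gives a holomorphic eigenvalue
\[
\lambda=\sum_iz_i+\hat V(\one)+r(z)+O(s^{-2})\,,\qquad r(z)=\sum_i\frac1{z_i}+\sum_{\omega\ne\one}\frac{|\hat V(\omega)|^2}{\sum_i(1-\omega_i)z_i}\,.
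\]
Up to constant factors, the components of the velocity are $u_i=z_i\partial_{z_i}\lambda=z_i+O(s^{-1})$. By Cauchy's estimates the Hessian is invertible, and Euler's identity gives
\[
\lambda=\sum_iu_i+\hat V(\one)+2r(u)+O(s^{-2})\,.
\]
Suppose that, for arbitrarily large $s$, this function is constant on a line through $u=s\zeta$. Rescaling and passing to a limit of directions, we find $y\ne0$ with $\partial_y^kr(\zeta)=0$ for all $k\ge2$. So $t\mapsto r(\zeta+ty)$ has no pole.

Write $r=\sum_ac_a/\ell_a$, with $c_a\ne0$ and pairwise non-proportional linear forms $\ell_a$. Every $z_i$ occurs among these forms. Indeed, $\operatorname{Re}(1-\omega_i)^{-1}=\frac12$, so the coefficient of $1/z_i$ has real part at least $1$. Since $\zeta$ is generic, no nonempty subsum of $\sum_ac_a/\ell_a(\zeta)$ vanishes.

Some $\ell_a(y)$ is nonzero, so $\ell_a(\zeta+t_0y)=0$ for some $t_0\ne0$. The terms of $r(\zeta+ty)$ that are singular at $t_0$ add up to such a subsum divided by $1-t/t_0$. This is a pole, a contradiction. This proves (3).
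\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zd}]
By Proposition~\ref{prp:exa}, the operator is non-ruled and $\cR=\{0\}$. Also $c(0)=1$. So the first claim and the sufficiency of $T_N/N\to\infty$ follow from Theorems~\ref{thm:inf} and~\ref{thm:fin}.

Conversely, suppose that $T_N/N\to\tau<\infty$ along a subsequence. We may take $v=0$. By \eqref{e:fou}, the Fourier coefficient of $\mu_{T_N}^N$ at $(1/N,0,\dots,0)$ tends to $\int_0^1J_0(4\pi\tau u)\,\dd u$, where $J_0$ is the Bessel function. This limit is positive, since $J_0(0)=1$ and $\int_0^xJ_0>0$ for all $x>0$. We conclude by \eqref{e:norms}.
\end{proof}

\end{document}
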